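\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\nog}{\mathfrak n}
\newcommand{\pog}{\mathfrak p}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\IC}{\mathcal I}
\newcommand{\MC}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\SC}{\mathcal S}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}

\title{Coadjoint orbits associated with involutions:\\
a short proof of Panov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and statement of results}

The orbit method \cite{K} describes the representations of a nilpotent Lie
group through its coadjoint orbits. For the unitriangular group no complete
list of orbits is known. Explicit descriptions exist for special families,
such as the regular orbits \cite{K} and the subregular ones \cite{IP}.
Panov \cite{P1} attached a family of orbits to each involution in $S_n$ and
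found their polarizations, dimensions and defining ideals. Polarizations and
dimensions were later obtained for all rook placements by Ignatyev and
Vasyukhin \cite{IV}. For the main result of \cite{P1}, the description of the
ideal, we know of no proof other than the original one. That proof shows that
the proposed ideal is prime, has the right dimension and is Poisson. It rests
on determinantal identities, an induction on minors and a case analysis of
Poisson brackets.

Here we prove Panov's theorem by one pass of Gaussian elimination. We order
the matrix entries so that, when the turn of an entry comes, either one of the
generators reads off its value or one elementary conjugation erases it. This
works over any commutative algebra, so it yields the ideal itself and not only
its zero set. Primality, Poisson brackets and dimension play no part in the
argument.

All statements of this section, the generators and the diagrams come from
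\cite{P1} (see also \cite{IP}). The minors lying below the diagonal go back to
Andr\'e \cite{A}. The link with Bruhat cells, which motivates the proof of
Lemma 3.1, appears in \cite{I,P2}. Treating the coordinates of a unipotent orbit
one at a time is a classical idea \cite{Pu}. Section 2 is included for
completeness and follows the scheme of \cite{P1,IV}. The new argument is in
\S3, and it uses no result of these papers.

Let $K$ be a field of characteristic zero and $N$ the group of lower
unitriangular $n\times n$ matrices over $K$. Its Lie algebra $\nog$ has the
basis of matrix units $y_{ij}$, $i>j$. We regard $S(\nog)$ as the algebra of
polynomial functions on $\nog^*$, and write $\Omega(f)$ for the coadjoint orbit
of $f$. The positive root $\eps_t-\eps_i$, $t<i$, corresponds to $y_{it}$ and
to the \emph{square} $(i,t)$ of a matrix.

Fix an involution $\sg\in S_n$. Let $s(\sg)$ be the number of its $2$-cycles
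and $l(\sg)$ the number of its inversions. Put
$\SC=\{\eps_t-\eps_{\sg(t)}:\ t<\sg(t)\}$. The set $X_\sg$ consists of the
forms $f\in\nog^*$ such that $f(y_{it})\ne0$ exactly when $i=\sg(t)$. Let
$\sg_t$ be the product of the $2$-cycles of $\sg$ whose smaller element is at
most $t$. Define two sets of positive roots:
$$
\Pi=\{\eps_t-\eps_i:\ \sg_{t-1}(t)<\sg_{t-1}(i)\},\qquad
\MC=\{\eps_t-\eps_i:\ \sg_{t}(t)<\sg_{t}(i)\}.
$$
Let $\pog_\sg$ be the span of the $y_{it}$ with $\eps_t-\eps_i\in\Pi$. Recall
that a \emph{polarization} of $f$ is a subalgebra that is a maximal isotropic
subspace for the form $f([x,y])$.

\head{Theorem 1.1.} {\it Every $f\in X_\sg$ has $\pog_\sg$ as a polarization.}

\head{Theorem 1.2.} {\it If $f\in X_\sg$, then
$\dim\Omega(f)=l(\sg)-s(\sg)$.}

\medskip
We turn to the defining ideal, that is, the ideal of all polynomials vanishing
on $\Omega(f)$. Let $\Phi$ be the strictly lower triangular matrix with entries
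$y_{ij}$, and $E$ the identity matrix. For $1\le k,t\le n$ put
$$
J'=\{j<t:\ \sg(j)>k\},\qquad I'=\sg(J'),\qquad
J=J'\sqcup\{t\},\qquad I=I'\sqcup\{k\}.
$$
We write $A_{IJ}$ for the submatrix of $A$ with rows $I$ and columns $J$. With
$d=|J\setminus I|$, we have
$$
\det(E+\tau\Phi)_{IJ}=\tau^{d}\,(P_{k,t,0}+P_{k,t,1}\tau+\cdots),
\qquad P_{k,t,\mu}\in S(\nog).
$$
If $k>t$, then $I\cap J=\varnothing$ and $P_{k,t,0}$ is the minor
$D_{k,t}=\det\Phi_{IJ}$.

\head{Definition 1.3.} Let $\eps_t-\eps_i\in\MC$ and $k=\sg_{t-1}(i)$. Put
$Q_{i,t}=P_{k,t,0}$ if $\sg(i)\ge t$ (type 0), and $Q_{i,t}=P_{k,t,1}$ if
$\sg(i)<t$ (type 1).

\head{Theorem 1.4.} {\it Let $f\in X_\sg$. The polynomials $Q_{i,t}$ for
$\eps_t-\eps_i\in\MC$, together with $D_{\sg(t),t}-D_{\sg(t),t}(f)$ for
$t<\sg(t)$, generate the defining ideal of $\Omega(f)$.}

\head{Corollary 1.5.} {\it If $f\in X_\sg$, then
$\Omega(f)\cap X_\sg=\{f\}$.}

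\head{Corollary 1.6.} {\it If $f\in X_\sg$, then $\Omega(f)$ is a complete
intersection.}

\medskip
We prove the first two theorems in \S2 and the remaining statements in \S3.
Both sections use the following form of Panov's diagram. The \emph{level} of a
square $(i,t)$, $i>t$, is
$$
k=\sg_{t-1}(i)=\begin{cases} i,&\text{if }\sg(i)\ge t,\\
\sg(i),&\text{if }\sg(i)<t.\end{cases}
$$
The squares of one column have distinct levels, and always $k\ne t$ and
$\sg(k)\ge t$. We mark the square with
$$
\begin{array}{llcll}
\bullet&\text{if }k>\sg(t),&\qquad& +&\text{if }t<k<\sg(t),\\[2pt]
\otimes&\text{if }k=\sg(t),&& -&\text{if }k<\min(t,\sg(t)).
\end{array}
$$
Note that $\sg_{t-1}(t)=\min(t,\sg(t))$, that $\sg_t(t)=\sg(t)$, and that
$\sg_t(i)=k$ unless $i=\sg(t)$. Hence $\otimes$ marks $\SC$, the symbol
$\bullet$ marks $\MC$, and $-$ marks the complement of $\Pi$. A square marked
$\bullet$ has type 0 if $k>t$ and type 1 if $k<t$.

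\head{Example.} For $\sg=(1,3)(2,4)$ the diagram, with the levels as
subscripts, is
$$
\begin{array}{|c|c|c|c|}
\hline
 & & &\phantom{+_2}\\ \hline
+_2& & & \\ \hline
\otimes_3&-_1& & \\ \hline
\bullet_4&\otimes_4&\bullet_2& \\ \hline
\end{array}
$$
The square $(4,3)$ gives $I=\{2,3,4\}$, $J=\{1,2,3\}$ and the minor
$$\tau y_{41}-\tau^2(y_{42}y_{21}+y_{43}y_{31})+\tau^3y_{43}y_{32}y_{21}.$$
So the ideal is generated by $y_{41}$, $y_{31}-f(y_{31})$, $y_{42}-f(y_{42})$
and $y_{42}y_{21}+y_{43}y_{31}$.

\section{The polarization and the dimension}

The sets of squares marked $+$ and $-$ are
$$
\CC_+=\{(j,t):\ t<j<\sg(t),\ \sg(j)>t\},\qquad
\CC_-=\{(i,j):\ i>j,\ \sg(i)<\min(j,\sg(j))\}.
$$
The map $(j,t)\mapsto(\sg(t),j)$ is a bijection $\CC_+\to\CC_-$, with inverse
$(i,j)\mapsto(j,\sg(i))$.

\head{Proof of Theorem 1.1.} 1) Let $t<j<i$, where $(i,t)$ is marked $-$ or
$\otimes$. Then $\sg(i)\le\min(t,\sg(t))$. If $\sg(i)<\sg(j)$, then
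$(i,j)\in\CC_-$. If $\sg(j)<\sg(i)$, then $(j,t)\in\CC_-$. So $\pm y_{it}$ is
not a bracket of two basis vectors of $\pog_\sg$. Hence
$[\pog_\sg,\pog_\sg]\subset\pog_\sg\cap\ker f$, and $\pog_\sg$ is an isotropic
subalgebra.

2) For $(j,t)\in\CC_+$ and any $p>q$ we have
$$f([y_{jt},y_{pq}])=\delta_{tp}f(y_{jq})-\delta_{qj}f(y_{pt}).$$
The first term vanishes, because $\sg(j)>t$. The second is nonzero exactly when
$(p,q)=(\sg(t),j)$. Any $x\in\nog\setminus\pog_\sg$ has a nonzero coordinate at
some square $(\sg(t),j)\in\CC_-$. Then $f([y_{jt},x])\ne0$ with
$y_{jt}\in\pog_\sg$. So $\pog_\sg$ is maximal. $\Box$

\head{Proof of Theorem 1.2.} The dimension of $\Omega(f)$ is the rank of the
form $f([x,y])$, which is $2\,\mathrm{codim}\,\pog_\sg=|\CC_+|+|\CC_-|$. The
levels in column $t$ other than $\sg(t)$ are exactly the numbers $k\ne t$ with
$\sg(k)>t$. The marks $\pm$ occur when $k<\sg(t)$. Putting $j=\sg(k)$, we see
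that these marks correspond to the pairs $t<j$ with $\sg(j)<\sg(t)$ and
$j\ne\sg(t)$. There are $l(\sg)-s(\sg)$ such pairs. $\Box$

\section{The defining ideal}

Identify $\varphi\in\nog^*$ with the strictly lower triangular matrix
$(\varphi(y_{ij}))$, and let $F$ be the matrix of $f\in X_\sg$. Then the
coadjoint action of $h\in N$ is
$$
g\cdot Y=(gYg^{-1})_{\rm low},\qquad g=(h^{-1})^{\top},
$$
where ``low'' denotes the strictly lower triangular part. For any commutative
$K$-algebra $R$, this formula defines an action of the group $U(R)$ of
\emph{upper} unitriangular matrices on the strictly lower triangular matrices
over $R$. Below, $Y$ always denotes such a matrix over $R$. We have
$\Omega(f)=U(K)\cdot F$.

Order the squares column by column from left to right, and \emph{within a column
by decreasing level}. We say that $Y$ is \emph{reduced before} $(i,t)$ if it
agrees with $F$ in all earlier squares. Put $G_{it}=Q_{i,t}$ for a square marked
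$\bullet$, and $G_{it}=D_{i,t}$ for a square marked $\otimes$.

The proof has three steps. We treat the marks $\bullet$ and $\otimes$ in
Lemma 3.1, treat the marks $\pm$ in Lemma 3.2, and run through all the squares
in Proposition 3.3.

\head{Lemma 3.1.} {\it Let $(i,t)$ be marked $\bullet$ or $\otimes$. There is
$c\in K^*$ such that
$$G_{it}(g\cdot Y)=c\,Y_{it}$$
for all $g\in U(R)$ and all $Y$ reduced before $(i,t)$.}

\head{Proof.} Let $k$ be the level of $(i,t)$, so that $\sg(t)\le k$ and
$\sg(k)\ge t$. Let $I',J',I,J,d$ be as in \S1. By the \emph{corner} of a matrix
we mean its part in the rows $\ge k$ and the columns $\le t$. It contains
$I\times J$. Put $T=gYg^{-1}$. We first compute the minor of $E+\tau T$, and
then replace $T$ by its lower part $g\cdot Y$.

\head{Point 1.} We claim that, for some $c\in K^*$ independent of $g$ and $Y$,
\begin{equation}\label{minor}
\det(E+\tau T)_{IJ}=\begin{cases}c\,Y_{it}\,\tau^{d},&\text{if }k>t,\\
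c\,Y_{it}\,\tau^{d+1},&\text{if }k<t.\end{cases}
\end{equation}
Work over $R[\tau,\tau^{-1}]$. Apply the identity
$$
\begin{pmatrix}1&-x^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\x&1\end{pmatrix}
\begin{pmatrix}1&-x^{-1}\\0&1\end{pmatrix}
=\begin{pmatrix}0&-x^{-1}\\x&0\end{pmatrix}
$$
to each $2$-cycle of $\sg$. We get an upper unitriangular matrix $v$ and a
monomial matrix $W$:
$$
v=E-\sum_{j<\sg(j)}(\tau F_{\sg(j),j})^{-1}E_{j,\sg(j)},\qquad
W=v(E+\tau F)v,
$$
where the $E_{pq}$ are matrix units. The nonzero entries of $W$ are
$w_j=W_{\sg(j),j}$. If $j<\sg(j)$, then $w_j=\tau F_{\sg(j),j}$ and
$w_{\sg(j)}=-w_j^{-1}$. If $j=\sg(j)$, then $w_j=1$.

Put $A=v(E+\tau Y)v$, and let $z$ be column $t$ of $Y-F$. As $Y$ is reduced
before $(i,t)$, the first $t-1$ columns of $A$ are those of $W$, and column $t$
of $A$ is that of $W$ plus $\tau vz$. Moreover $z_p=0$ unless $p>t$ and $(p,t)$
has level at most $k$.

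\emph{The corner of $A$ vanishes outside $I\times J$.} Indeed, let $q\le t$,
$q\notin J$. Then $q<t$ and $\sg(q)\le k$. Equality is impossible since
$\sg(k)\ge t$, so column $q$ of the corner is zero. Now let $p\ge k$,
$p\notin I$. Then $p>k$ and $\sg(p)\ge t$. Equality is impossible since
$\sg(t)\le k$, so row $p$ of the corner of $W$ is zero. The entry $(vz)_p$
involves only $z_p$ and, if $\sg(p)>p$, also $z_{\sg(p)}$. These vanish: the
square $(p,t)$ has level $p$ if $p>t$, and the square $(\sg(p),t)$ has level
$p$ or $\sg(p)$.

We have $E+\tau T=uAu'$ with the upper unitriangular matrices $u=gv^{-1}$ and
$u'=v^{-1}g^{-1}$. The corner of $uAu'$ involves only the corner of $A$, so
$(uAu')_{IJ}=u_{II}A_{IJ}u'_{JJ}$. Each column $j\in J'$ of $A$ has just one
nonzero entry, namely $w_j$ in row $\sg(j)\in I'$. Therefore
$$
\det(E+\tau T)_{IJ}=\det A_{IJ}=\pm A_{kt}\prod_{j\in J'}w_j .
$$
The set $J'\cap I'$ is $\sg$-stable, so it contributes $\pm1$ to the product.
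Its complement in $J'$ is
\begin{equation}\label{arcs}
J'\setminus I'=\{j\in J':\ j\le k\ \text{ or }\ \sg(j)\ge t\},
\end{equation}
and $j<\sg(j)$ for each of its elements. Hence the product is a nonzero constant
times $\tau^e$, where $e=|J'\setminus I'|$.

If $k>t$, then $k=i$ and $d=e+1$. Here $(vz)_i=z_i$, because for $\sg(i)>i$ the
square $(\sg(i),t)$ has level $\sg(i)>k$. So
$A_{kt}=\tau F_{it}+\tau z_i=\tau Y_{it}$.

If $k<t$, then $\sg(t)<k<t<\sg(k)=i$. Thus $k\in J'\setminus I'$ and $t\in I'$,
which gives $d=e-1$. Here $W_{kt}=F_{it}=z_k=0$, so $A_{kt}=-Y_{it}/F_{ik}$.
This proves (\ref{minor}).

\head{Point 2.} If $k>t$, the corner lies below the diagonal, where $T$ and
$g\cdot Y$ agree. The lemma then follows from (\ref{minor}).

Let $k<t$. It remains to show that the minors of $E+\tau T$ and
$E+\tau(g\cdot Y)$ on $I\times J$ have the same coefficient of $\tau^{d+1}$.
Split the indices into the intervals $L=[1,k-1]$, $C=[k,t]$, $B=[t+1,n]$. In the
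corner of either matrix, divide the rows $B$ and the columns $L$ by $\tau$. The
result has the form
\begin{equation}\label{blocks}
\begin{pmatrix}T_{CL}&E+\tau H\\ \tau^{-1}T_{BL}&T_{BC}\end{pmatrix},
\end{equation}
and only the block $H$ depends on which of the two matrices we took.

The matrix $F_{BL}$ has $\rho=|\{j<k:\ \sg(j)>t\}|$ nonzero entries, and
$T_{BL}=g_{BB}F_{BL}(g^{-1})_{LL}$. So all minors of $T_{BL}$ of order greater
than $\rho$ vanish. Write (\ref{blocks}) as $M+\tau^{-1}M'$, where $M'$ consists
of the block $T_{BL}$ alone. By multilinearity, a minor of (\ref{blocks}) is a
sum of terms
$$
\pm\,\tau^{-r}\cdot(\text{minor of $M'$ of order $r$})\cdot
(\text{complementary minor of $M$}),\qquad r\le\rho .
$$
Its coefficient of $\tau^{-\rho}$ thus involves only $M|_{\tau=0}$, and does not
depend on $H$. Undoing the division, we find that our two minors have the same
coefficient of $\tau^{\alpha+\beta-\rho}$, where $\alpha=|J\cap L|$ and
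$\beta=|I\cap B|$.

Finally, since $\sg(k)>t$ and $\sg(t)<k$, the set (\ref{arcs}) is the union of
$\{j\in J':\ j<k\}$ and $\{j\in J':\ \sg(j)>t\}$. These sets have $\alpha$ and
$\beta$ elements, with $\rho$ in common. Hence $\alpha+\beta-\rho=e=d+1$.
$\Box$

\head{Lemma 3.2.} {\it Let $(i,t)$ be marked $+$ or $-$, and let $Y$ be reduced
before $(i,t)$. Then, for some $g\in U(R)$, the matrix $g\cdot Y$ is reduced
before $(i,t)$ and also agrees with $F$ at $(i,t)$.}

\head{Proof.} The element $g=E+\lambda E_{pq}$, $p<q$, adds $\lambda Y_{qj}$ to
$Y_{pj}$ for $j<p$, subtracts $\lambda Y_{jp}$ from $Y_{jq}$ for $j>q$, and
changes nothing else.

For the mark $+$ we have $t<i<\sg(t)$. Take $(p,q)=(i,\sg(t))$. Column $q$ lies
to the right of column $t$. The square $(\sg(t),t)$ precedes $(i,t)$, so the
only nonzero entry of row $q$ of $Y$ in the first $t$ columns is
$F_{\sg(t),t}$.

For the mark $-$ we have $k=\sg(i)<\min(t,\sg(t))$. Take $(p,q)=(k,t)$. Row $t$
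and column $k$ of $Y$ are those of $F$. The former vanishes to the left of
column $k$, and the only nonzero entry of the latter is $F_{ik}$.

In both cases $Y_{it}$ is the only entry of the first $t$ columns that changes,
and it changes by $\lambda$ times an element of $K^*$. Choose $\lambda$ to make
it zero. $\Box$

\head{Proposition 3.3.} {\it A matrix $Y$ over $R$ belongs to $U(R)\cdot F$ if
and only if $G_{it}(Y)=G_{it}(F)$ for all squares marked $\bullet$ or
$\otimes$.}

\head{Proof.} The matrix $F$ is reduced before every square, so Lemma 3.1 gives
\begin{equation}\label{value}
G_{it}(g\cdot F)=c\,F_{it}=G_{it}(F)\qquad\text{for all } g\in U(R).
\end{equation}
Conversely, let $Y$ satisfy the equations. Go through the squares in order, and
suppose that $Y=g\cdot Y'$ with $Y'$ reduced before $(i,t)$. If the mark is
$\bullet$ or $\otimes$, then $cY'_{it}=G_{it}(Y)=cF_{it}$ by Lemma 3.1, so $Y'$
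already agrees with $F$ at $(i,t)$. If the mark is $+$ or $-$, Lemma 3.2 lets us
achieve this by changing $g$ and $Y'$. After the last square we have $Y'=F$.
$\Box$

\head{Proof of Theorem 1.4.} By (\ref{value}), $G_{it}(F)=0$ on the squares
marked $\bullet$. So the polynomials listed in the theorem are the
$G_{it}-G_{it}(F)$. The ideal $\IC$ that they generate vanishes on $\Omega(f)$,
again by (\ref{value}).

Conversely, let $P\in S(\nog)$ vanish on $\Omega(f)$. Then $P(g\cdot F)$ is a
polynomial in the entries of $g$ above the diagonal, and it vanishes on $U(K)$.
Since $K$ is infinite, it is the zero polynomial. Take $R=S(\nog)/\IC$ and
$Y=\Phi\bmod\IC$. By Proposition 3.3, $Y=g\cdot F$ for some $g\in U(R)$. Hence
$P\bmod\IC=P(Y)=P(g\cdot F)=0$, that is, $P\in\IC$. $\Box$

\head{Proof of Corollaries 1.5 and 1.6.} Let $F'\ne F$ be the matrix of another
element of $X_\sg$. The first square $(i,t)$ where $F'$ and $F$ differ is marked
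$\otimes$. Lemma 3.1 gives $G_{it}(F')=cF'_{it}\ne G_{it}(F)$, so
$F'\notin\Omega(f)$. Next, the number of generators in Theorem 1.4 is
$\dim\nog-|\CC_+|-|\CC_-|$. By \S2, this is the codimension of $\Omega(f)$.
$\Box$

\head{Remark.} The characteristic of $K$ was not used in the proof of
Theorem 1.4, so the theorem holds over every infinite field. Proposition 3.3
holds over every field. In particular, the same equations cut out $\Omega(f)$
over a finite field.

\end{document}
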